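\documentclass[12pt, a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\DeclareMathOperator{\Cos}{Cos}

\title{A short proof of the transversal criterion for perfect codes in
vertex-transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of vertices of a graph is a perfect code if it meets each closed
neighbourhood exactly once, and a total perfect code if it meets each open
neighbourhood exactly once. For finite groups $H\leq A\leq G$, Wang and Zhang
proved that the left cosets of $H$ in $A$ form a perfect code in some coset
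graph $\Cos(G,H,U)$ precisely when $XH=HX^{-1}$ for some left transversal $X$ of
$A$ in $G$, and they obtained a similar criterion for total perfect codes. We
derive both directions of both criteria from a single identity, which is read
off from the definition of adjacency. The same identity yields the extension to
regular sets due to Abdollahi, Akhlaghi and Arezoomand.
\end{abstract}

\section{Introduction}

We work with finite groups and with finite simple undirected graphs. For a
vertex $v$ of a graph $\Gamma$, let $N(v)$ be the set of neighbours of $v$, and
let $N[v]=N(v)\cup\{v\}$. A set $C$ of vertices is a \emph{perfect code} in
$\Gamma$ if $|N[v]\cap C|=1$ for all $v$. In other words, the vertices in $C$
have no neighbour in $C$ and the remaining vertices have exactly one. The set
$C$ is a \emph{total perfect code} in $\Gamma$ if $|N(v)\cap C|=1$ for all $v$.

Perfect codes in graphs go back to Biggs \cite{Big}. Huang, Xia and Zhou
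\cite{HXZ} asked which subgroups of a group are (total) perfect codes in one of
its Cayley graphs. Their starting point \cite[Lemma 2.1]{HXZ} is that a subgroup
is a perfect code in the Cayley graph with connection set $S$ exactly when
$S\cup\{1\}$ is a left transversal of it, and a total perfect code exactly when
$S$ is. Thus the subgroups that occur as perfect codes are those with an
inverse-closed transversal; Chen, Wang and Xia \cite{CWX} give further
equivalent conditions.

Wang and Zhang \cite{WZ} took up the question for vertex-transitive graphs,
written as coset graphs $\Cos(G,H,U)$. Their main result states that a subgroup
$A\geq H$ is a perfect code of the pair $(G,H)$ (see Definition \ref{defi}) if
and only if it has a left transversal $X$ with $XH=HX^{-1}$, and a total perfect
code if and only if such an $X$ can be chosen to meet $A\setminus H$. For
necessity, they adjust an arbitrary transversal of $A$ one element at a time,
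and then recover $U$ from the result by proving two inclusions. For sufficiency,
they examine the element of $X\cap A$, build a graph, and check independence,
domination and uniqueness in turn. The total case is reduced to the ordinary one
by an additional lemma involving the normalizer of $H$ in $A$. Xia, Zhang and
Zhang \cite{XZZ} quote the criterion for perfect codes and build on it. The only
other proof we know of is that of Abdollahi, Akhlaghi and Arezoomand
\cite[Theorem A]{AAA}, who extend the criterion to regular sets. They too adjust
an auxiliary transversal and prove two inclusions, and in the converse they
bound the number of neighbours from below and from above, separately for
vertices inside and outside the code.

In this note we avoid these steps by choosing $X$ before anything is assumed
about $A$: we let $X$ be a set of representatives for the cosets in the closed
(or open) neighbourhood of the vertex $H$. The corresponding neighbourhood of
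$g^{-1}H$ then contains exactly $|X\cap gA|$ cosets lying in $A$, for every
$g\in G$. This one identity gives necessity and sufficiency together, for both
kinds of code, with no distinction between vertices inside and outside the code.
It is the coset version of the observation \cite[Lemma 2.1]{HXZ}, and the count
it expresses is implicit in the proof of sufficiency in \cite{AAA}. The theorems
below, and the graphs that realize the codes, are due to \cite{WZ} and
\cite{AAA}; our contribution is the shorter proof, which relies on no earlier
result.

Section \ref{sec:pre} contains the definitions and the identity. The criterion
for perfect codes (Theorem \ref{lt}) is proved in Section \ref{sec:pc}, and the
one for total perfect codes (Theorem \ref{totallt}) in Section \ref{sec:tpc}.
Section \ref{sec:ep} treats regular sets and gives an example.

\section{Preliminaries}
\label{sec:pre}

Let $H\leq G$. For $S\subseteq G$, write $S/_{\ell}H=\{sH\mid s\in S\}$, and
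call $S$ \emph{inverse-closed} if $S^{-1}=S$. Since $(XH)^{-1}=HX^{-1}$, the
equation $XH=HX^{-1}$ just says that $XH$ is inverse-closed. If $S$ is a union
of left cosets of $H$, then a \emph{left transversal of $H$ in $S$} is a subset
of $S$ with exactly one element in each of these cosets. When $H\leq A\leq G$,
elements in different left cosets of $A$ lie in different left cosets of $H$, so
a left transversal $X$ of $A$ in $G$ is also a left transversal of $H$ in $XH$.

A \emph{connection set} is an inverse-closed union $U$ of left cosets of $H$
with $U\cap H=\emptyset$. Such a set satisfies $HU=(U^{-1}H)^{-1}=U$, so it is a
union of double cosets of $H$, as the usual definition requires. The \emph{coset
graph} $\Cos(G,H,U)$ has vertex set $G/_{\ell}H$, with $yH$ adjacent to $zH$
when $y^{-1}z\in U$.

\begin{defi}[\cite{WZ}]
\label{defi}
Let $H\leq A\leq G$. We call $A$ a \emph{(total) perfect code of $(G,H)$} if
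$A/_{\ell}H$ is a (total) perfect code in $\Cos(G,H,U)$ for some connection set
$U$.
\end{defi}

\begin{lem}
\label{key}
Let $H\leq A\leq G$, let $U$ be a connection set, and let $X$ be a left
transversal of $H$ in $U\cup H$ (respectively, in $U$). Then $A/_{\ell}H$ is a
perfect code (respectively, a total perfect code) in $\Cos(G,H,U)$ if and only
if $X$ is a left transversal of $A$ in $G$.
\end{lem}

\begin{proof}
Let $g\in G$. A vertex $zH$ lies in $N[g^{-1}H]$ exactly when $gz\in U\cup H$,
so the cosets $g^{-1}xH$ with $x\in X$ list $N[g^{-1}H]$ without repetition. As
$H\leq A$, the coset $g^{-1}xH$ belongs to $A/_{\ell}H$ exactly when $x\in gA$.
Therefore
\begin{equation}
\label{count}
\bigl|N[g^{-1}H]\cap (A/_{\ell}H)\bigr|=|X\cap gA|.
\end{equation}
By definition, $A/_{\ell}H$ is a perfect code when the left side is $1$ for all
$g$, and $X$ is a left transversal of $A$ in $G$ when the right side is $1$ for
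all $g$. For total perfect codes, read $U$ for $U\cup H$ and $N(g^{-1}H)$ for
$N[g^{-1}H]$.
\end{proof}

\section{The criterion for perfect codes of $(G,H)$}
\label{sec:pc}

We can now prove the main theorem of \cite{WZ}.

\begin{theorem}[{\cite[Theorem 3.1]{WZ}}]
\label{lt}
For groups $H\leq A\leq G$, the subgroup $A$ is a perfect code of $(G,H)$ if and
only if $XH=HX^{-1}$ for some left transversal $X$ of $A$ in $G$.
\end{theorem}

\begin{proof}
$\Rightarrow$) Let $A/_{\ell}H$ be a perfect code in $\Cos(G,H,U)$, and take any
left transversal $X$ of $H$ in $U\cup H$. Then $XH=U\cup H$ is inverse-closed,
and $X$ is a left transversal of $A$ in $G$ by Lemma \ref{key}.

$\Leftarrow$) Both $XH$ and $A$ are inverse-closed unions of left cosets of $H$,
and $H\subseteq A$, so $U=XH\setminus A$ is a connection set. The set
$Y=(X\setminus A)\cup\{1\}$ is again a left transversal of $A$ in $G$, and hence
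a left transversal of $H$ in $YH=U\cup H$. By Lemma \ref{key}, $A/_{\ell}H$ is a
perfect code in $\Cos(G,H,U)$.
\end{proof}

\section{The criterion for total perfect codes of $(G,H)$}
\label{sec:tpc}

The total case follows from Lemma \ref{key} in the same way, and does not depend
on Theorem \ref{lt}.

\begin{theorem}[{\cite[Theorem 4.1]{WZ}}]
\label{totallt}
For groups $H\leq A\leq G$, the subgroup $A$ is a total perfect code of $(G,H)$
if and only if $XH=HX^{-1}$ for some left transversal $X$ of $A$ in $G$ that
meets $A\setminus H$.
\end{theorem}

\begin{proof}
A left transversal of $A$ in $G$ has just one element in $A$, so it meets
$A\setminus H$ if and only if it is disjoint from $H$.

$\Rightarrow$) Let $A/_{\ell}H$ be a total perfect code in $\Cos(G,H,U)$, and
take any left transversal $X$ of $H$ in $U$. Then $XH=U$ is inverse-closed, $X$
is disjoint from $H$, and $X$ is a left transversal of $A$ in $G$ by Lemma
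\ref{key}.

$\Leftarrow$) Since $X$ is disjoint from $H$, so is $XH$. Thus $U=XH$ is a
connection set, and $X$ is a left transversal of $H$ in $U$. By Lemma \ref{key},
$A/_{\ell}H$ is a total perfect code in $\Cos(G,H,U)$.
\end{proof}

\begin{rem}
Passing from $X$ to $X^{-1}$ gives the versions for right transversals
\cite[Theorems 3.2 and 4.2]{WZ}. Also, \eqref{count} comes from the bijection
$x\mapsto g^{-1}xH$, and finiteness was never used. Given the axiom of choice to
select transversals, Theorems \ref{lt} and \ref{totallt} therefore hold for
infinite groups and graphs with the same proofs.
\end{rem}

\section{Regular sets and an example}
\label{sec:ep}

A set $C$ of vertices of a graph is \emph{$(r,s)$-regular} if $|N(v)\cap C|$
equals $r$ for $v\in C$ and $s$ for $v\notin C$. The identity \eqref{count} does
not require its two sides to equal $1$, so it also proves the following
extension.

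\begin{pro}[{\cite[Theorem A]{AAA}}]
Let $H\leq A\leq G$. Then $A/_{\ell}H$ is $(r,s)$-regular in some coset graph
$\Cos(G,H,U)$ if and only if there is a set $X\subseteq G\setminus H$ with
$XH=HX^{-1}$ such that the number of left cosets of $H$ in $XH\cap gA$ is $r$
for $g\in A$ and $s$ for $g\in G\setminus A$.
\end{pro}

\begin{proof}
The connection sets are exactly the sets $U=XH$ with $X\subseteq G\setminus H$
and $XH=HX^{-1}$. The conditions depend only on $XH$, so we may take $X$ to be a
left transversal of $H$ in $U$. Then $XH\cap gA$ consists of $|X\cap gA|$ left
cosets of $H$. By \eqref{count} for open neighbourhoods, this is the number of
neighbours of $g^{-1}H$ in $A/_{\ell}H$. Finally, $g^{-1}H$ lies in $A/_{\ell}H$
if and only if $g\in A$.
\end{proof}

We end by applying both criteria to a family considered in
\cite[Section 5]{WZ}; see \cite[Proposition 1.8]{XZZ} for a more general result
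on perfect codes of this kind.

\begin{exam}
Let $n\geq4$, and consider $S_3\leq S_{n-1}<S_n$ with the natural embeddings.
The elements of $X=\{1,(1,n),(2,n),\ldots,(n-1,n)\}$ send $n$ to $n$ different
points, so $X$ is a left transversal of $S_{n-1}$ in $S_n$. It is inverse-closed
and invariant under conjugation by $S_3$, whence $XS_3=S_3X^{-1}$. By Theorem
\ref{lt}, $S_{n-1}$ is a perfect code of $(S_n,S_3)$. If $n\geq6$, then $X$
keeps these properties when $1$ is replaced by $(4,5)\in S_{n-1}\setminus S_3$,
so $S_{n-1}$ is also a total perfect code of $(S_n,S_3)$ by Theorem
\ref{totallt}.
\end{exam}

\begin{thebibliography}{9}

\bibitem{AAA}
A. Abdollahi, Z. Akhlaghi and M. Arezoomand, Perfect codes and regular sets in
vertex-transitive graphs, arXiv:2512.21242 (2025).

\bibitem{Big}
N. Biggs, Perfect codes in graphs, \emph{J. Combin. Theory Ser. B} 15 (1973),
289--296.

\bibitem{CWX}
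J. Chen, Y. Wang and B. Xia, Characterization of subgroup perfect codes in
Cayley graphs, \emph{Discrete Math.} 343 (2020), 111813.

\bibitem{HXZ}
H. Huang, B. Xia and S. Zhou, Perfect codes in Cayley graphs,
\emph{SIAM J. Discrete Math.} 32 (2018), 548--559.

\bibitem{WZ}
Y. Wang and J. Zhang, Perfect codes in vertex-transitive graphs,
\emph{J. Combin. Theory Ser. A} 196 (2023), 105737. Statement numbers refer to
the preprint arXiv:2112.06236 (2021).

\bibitem{XZZ}
B. Xia, J. Zhang and Z. Zhang, On subgroup perfect codes in vertex-transitive
graphs, arXiv:2501.08101 (2025).

\end{thebibliography}

\end{document}
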